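# Tracking a first-passage time through noise and delay: the optimal error to within o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnashev and Tchamkerten found the leading term of the smallest $L^p$ error in estimating the first-passage time of a Gaussian random walk from noisy or delayed observations. We determine this error up to an additive $o(1)$ for every $p\ge1$. The result covers every random walk with positive drift and finite moments and every memoryless observation channel, uniformly in the delay or look-ahead. For $p>1$, their two rules for noisy observations are suboptimal at second order, and an explicit moving-average rule is optimal to that order. Causality has a positive limiting cost for $p>1$ and no cost for $p=1$.

## 1. The problem and previous results

Let $(\xi_i,\zeta_i)_{i\ge1}$ be i.i.d. pairs. The hidden increment $\xi_i$ is real, with mean $s>0$ and finite moments of all orders. The observation $\zeta_i$ takes values in an arbitrary measurable space. Put

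$$X_k=\sum_{i\le k}\xi_i,\qquad \tau=\min\{k\ge0:X_k\ge\ell\},\qquad \ell>0.$$

Write $\hat\xi_i=\mathbb E[\xi_i\mid\zeta_i]$ and

$$a^2=\operatorname{Var}\hat\xi_1,\qquad b^2=\mathbb E(\xi_1-\hat\xi_1)^2,\qquad \hat X_k=\sum_{i\le k}\hat\xi_i=sk+A_k .$$

Let $\mathcal G_k=\sigma(\zeta_i:i\le k)$. For $k\le0$, this field is trivial and we set $A_k=0$.

For $d\in\mathbb Z\cup\{-\infty\}$, let $\mathcal T_d$ be the class of nonnegative integer-valued $\eta$ such that $\{\eta\le k\}\in\mathcal G_{k-d}$ for all $k$. Thus $d=0$ gives stopping times, $d>0$ is a delay, and $d<0$ is a look-ahead. The case $d=-\infty$ allows the whole observation sequence to be used. We study

$$\mathcal E_p(\ell,d)=\inf_{\eta\in\mathcal T_d}\|\eta-\tau\|_p,\qquad p\ge1,$$

an instance of the tracking problem of Niesen and Tchamkerten [4]. Define

$$n=\ell/s,\qquad D=\min(d_+,\lceil n\rceil),\qquad v=\frac{\sqrt{b^2n+a^2D}}{s}.$$

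With $T(x)=\min\{k\ge0:\hat X_k\ge x\}$, the *threshold rule* is

$$\eta_0=T(\ell-sD)+D\in\mathcal T_d .$$

Throughout, $N$ is standard normal with density $\phi$ and distribution function $\Phi$, and $m_p=\mathbb E|N|^p$.

The best previous results I know of are due to Burnashev and Tchamkerten. They all assume $\xi_i\sim\mathcal N(s,1)$.

* **Noise** [1, Theorem 2]. Let $\zeta_i$ be $\xi_i$ plus independent $\mathcal N(0,\varepsilon^2)$ noise, so that $a^2=1/(1+\varepsilon^2)$ and $b^2=\varepsilon^2/(1+\varepsilon^2)$. For $d\in\{0,-\infty\}$, one has $\mathcal E_p=(1+o(1))\|N\|_p\,v$ as $\ell\to\infty$. This is attained both by $\eta_0$ and by the single-observation rule
$$\eta^\star=t^\star+\lfloor(\ell-\hat X_{t^\star})_+/s\rfloor,\qquad t^\star=\lfloor n-n^\gamma\rfloor,\quad \tfrac12<\gamma<1.$$
* **Delay** [1, Theorem 4]. If $\zeta_i=\xi_i$, the same formula holds as $d\to\infty$ with $\ell\ge sd$.
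* **Remainders** [2, Theorems 2.1 and 2.2]. For noise and $p=1$, the additive remainder is $O(\ell^{1/4})$ in the upper bound and $O(\ell^{1/4+\delta})$, for any $\delta>0$, in the lower bound.
* **Other losses.** The paper [3] gives leading-order results for more general losses in the same Gaussian models.

At this precision, $\eta_0$, $\eta^\star$, the best stopping time and the best non-causal estimator cannot be distinguished.

## 2. New results

For $p>1$, let $U$ have density $(p-1)|x|^{p-2}\phi(x)/m_p$. For $p=1$, let $U=0$. Define

$$G(x)=\mathbb P(U>|x|),\qquad I(\theta)=\int_{\theta_+}^\infty G(x)\,dx,\qquad J(\theta)=\int_\theta^\infty G(x)^2\,dx .$$

Both $I$ and $J$ are finite and continuous on $[-\infty,\infty]$. For $j\in\mathbb Z$, put

$$c_j=|j+1|^p-2|j|^p+|j-1|^p\ge0,\qquad q_j=\frac{c_j\phi(j/v)}{\sum_i c_i\phi(i/v)} .$$

The *moving-average rule* is

$$\eta_1=\min\Big\{k\ge0:\ sk+\sum_{j\in\mathbb Z}q_jA_{k-\max(j,d)}\ge\ell\Big\}\in\mathcal T_d .$$

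**Theorem 1.** Fix $p\ge1$ and the law of $(\xi_1,\zeta_1)$. As $v\to\infty$, uniformly in $\ell$ and $d$,

$$\|\eta_0-\tau\|_p=\|N\|_p\Big(v+\frac{a^2}{s^2}I(d/v)\Big)+o(1),\tag{1}$$

$$\boxed{\ \mathcal E_p(\ell,d)=\|N\|_p\Big(v+\frac{a^2}{s^2}\Big[I(d/v)-\tfrac12J(d/v)\Big]\Big)+o(1).\ }\tag{2}$$

If $b>0$, the rule $\eta_1$ attains (2). If $b=0$, the rule $\eta_0$ attains it.

No density or non-lattice assumption is needed. In the Gaussian models, the theorem replaces the remainders $o(\sqrt\ell)$ and $o(\sqrt d)$ of [1] by an explicit constant plus $o(1)$.

**Corollary 2.** Let $a,b>0$, take $d=0$ in $\eta_0$, and let $\ell\to\infty$.

1. The differences $\|\eta_0-\tau\|_p-\mathcal E_p(\ell,0)$ and $\mathcal E_p(\ell,0)-\mathcal E_p(\ell,-\infty)$ both converge to $\|N\|_p\,a^2J(0)/(2s^2)$. This limit is positive exactly when $p>1$.
2. For every $\ell$, $\mathcal E_1(\ell,0)=\mathcal E_1(\ell,-\infty)$. The common value is $\sqrt{2b^2\ell/(\pi s^3)}+o(1)$.
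3. For some $c>0$ and all large $\ell$, $\|\eta^\star-\tau\|_p-\mathcal E_p(\ell,0)\ge c\,\ell^{\gamma-1/2}$.

For example, when $p=2$ we have $I(0)=1/\sqrt{2\pi}$ and $J(0)=(\sqrt2-1)/(2\sqrt\pi)$. The mean squared error is then $v^2+\kappa(a^2/s^2)v+o(v)$, with the following constants.

| Estimator | $\kappa$ |
|---|---|
| Threshold rule of [1] | $\sqrt{2/\pi}\approx0.798$ |
| Best stopping time | $(1+\sqrt2)/(2\sqrt\pi)\approx0.681$ |
| Best non-causal estimator | $1/\sqrt\pi\approx0.564$ |

**Corollary 3.** Formula (2) for $d=-\infty$ is unchanged if real-valued estimators are allowed. Formula (2) also holds in the continuous-time model $X_t=st+B_t$, $Y_t=X_t+\varepsilon B'_t$, where $B,B'$ are independent Wiener processes, $\varepsilon\ge0$, $d\in[-\infty,\infty)$ and $D=\min(d_+,n)$.

Section 4 computes the risk of $\eta_0$. Section 5 compares every rule with $\eta_0$. Section 6 treats a remaining noiseless case and proves the corollaries.

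## 3. Conventions and tools

Dividing $\xi_i$ and $\ell$ by $s$, we assume $s=1$. It suffices to work along a sequence with $v\to\infty$ and $d/v\to\theta\in[-\infty,\infty]$.

**Until Section 6 we assume $\ell\asymp v^2$.** This is automatic when $b>0$. It implies $D/v\to\theta_+$.

Write $\rho(x)=|x|^p$, with $\rho'(0)=0$. Put

$$Z_k=X_k-\hat X_k,\qquad V_k=A_k+Z_k=X_k-k,\qquad \beta_i=\operatorname{Var}(\xi_i\mid\zeta_i),$$

and let $\mathcal F_k$ be generated by the first $k$ pairs. Given $\mathcal G_k$, the $\xi_i$ are independent. They have their conditional laws given $\zeta_i$ for $i\le k$, and their original law for $i>k$. The same holds at $(\mathcal G_k)$-stopping times.

An event is *negligible* if its probability is $O(v^{-r})$ for every $r$. A variable is *tame* if each of its $L^r$ norms is bounded by a power of $v$. By Cauchy–Schwarz, the integral of a tame variable over a negligible event is $O(v^{-r})$ for every $r$.

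Besides the Rosenthal and Berry–Esseen inequalities, we use three standard facts.

**(W) Stopped sums** [5, Chapter 1]. Let $\Sigma$ be a walk whose increments are a fixed centred function of $(\xi_i,\zeta_i)$, with variance $\sigma^2$ and all moments. Let $\nu\le\nu'$ be $(\mathcal F_k)$-stopping times with all moments. Given $\mathcal F_\nu$, the increment $\Sigma_{\nu'}-\Sigma_\nu$ has mean zero and second moment $\sigma^2\mathbb E[\nu'-\nu\mid\mathcal F_\nu]$. For $r\ge2$,
$$\|\Sigma_{\nu'}-\Sigma_\nu\|_r\le C_r\|\nu'-\nu\|_r^{1/2}.$$

**(R) Renewal theory** [5, Chapter 3], [6]. For a walk with mean-one increments having all moments, let $t(x)$ and $R(x)$ be the passage time and overshoot at $x\ge0$. Then
$$\|R(x)\|_r\le C_r,\qquad \|t(x)-x\|_r\le C_r\sqrt{1+x}.$$
Moreover, $\mathbb ER(x)-\mathbb ER(x')\to0$ as $x,x'\to\infty$. If the increments are arithmetic, $x-x'$ is restricted here to multiples of their span.

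**(C) Continuous mapping with uniform integrability.** Let $f$ be continuous off $0$, with $|f(x)|\le C(1+|x|)^\alpha$ for some $\alpha\ge1$. Suppose $W\Rightarrow N$ and $0\le\epsilon\to0$ in probability, with both bounded in $L^{3\alpha}$. Then $\mathbb Ef(W)\to\mathbb Ef(N)$, and $\sup_{|x|\le\epsilon}|f(W+x)-f(W)|\to0$ in $L^2$.

The next lemma belongs to a family of moment expansions going back to von Bahr [7]. We prove the version we need with the zero-bias coupling of Goldstein and Reinert [8]. See Jiao [9] for expansions by that method.

**Lemma 4.** Fix $C_0$ and let $r_0=3p+5$. Let $W=\sum_i\omega_i$ be a finite sum of independent centred variables with $\mathbb EW^2=u^2$ and $\sum_i\mathbb E|\omega_i|^{r_0}\le C_0u^2$. As $u\to\infty$, uniformly over such sums,

$$W/u\Rightarrow N,\qquad \mathbb E\rho'(W/u)\to0,\qquad \mathbb E\rho(W)=m_pu^p+o(u^{p-1}).$$

*Proof.* Lyapunov's theorem gives the first claim. Rosenthal's inequality bounds $W/u$ in $L^{r_0}$, so (C) gives the second.

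The odd function
$$f(x)=e^{x^2/2}\int_0^x(|t|^p-m_p)e^{-t^2/2}\,dt$$
solves $f'-xf=\rho-m_p$. The integral over $(0,\infty)$ vanishes, so $|f(x)|\le C(1+|x|)^{p-1}$. Hence $f'$ is locally Lipschitz, and $f''=f+xf'+\rho'$ is odd, continuous off $0$, and $O((1+|x|)^{p+1})$.

Take independent variables $\omega_i^*$ with the zero-bias laws of the $\omega_i$. These are defined by $\mathbb E[\omega_ig(\omega_i)]=\mathbb E\omega_i^2\,\mathbb Eg'(\omega_i^*)$. Take an independent index $\iota$ with $\mathbb P(\iota=i)=\mathbb E\omega_i^2/u^2$. Then $W^*=W-\omega_\iota+\omega_\iota^*$ has the zero-bias law of $W$ [8]. The absolute moments of order $r_0-2$ of $\omega_\iota$ and $\omega^*_\iota$ are at most $u^{-2}\sum_i\mathbb E|\omega_i|^{r_0}\le C_0$. By (C) and independence,

$$\begin{aligned}
u\,[\mathbb E\rho(W/u)-m_p]&=u\,\mathbb E[f'(W/u)-f'(W^*/u)]\\
&=\mathbb E\big[(\omega_\iota-\omega^*_\iota)f''((W-\omega_\iota)/u)\big]+o(1)\\
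&=\sum_i\mathbb P(\iota=i)\,\mathbb E[\omega_i-\omega_i^*]\;\mathbb Ef''((W-\omega_i)/u)+o(1).
\end{aligned}$$

Since $\max_i\|\omega_i\|_{r_0}=o(u)$, the last expectation tends to $\mathbb Ef''(N)=0$ uniformly in $i$. ∎

## 4. The risk of the threshold rule

**Proposition 5.** $\ \mathbb E\rho(\eta_0-\tau)=m_pv^p+pm_pa^2I(\theta)v^{p-1}+o(v^{p-1})$.

*Proof.* Put $S=T(\ell-D)$ and $\Delta=\eta_0-\tau$. Let $R=X_\tau-\ell$ and $R'=\hat X_S-(\ell-D)$ be the overshoots. By (R), they are bounded in every $L^r$, and $\|\Delta\|_r=O(v)$. From the definitions,

$$\Delta=M+R'-R,\qquad M=Z_\tau+A_\tau-A_S.\tag{3}$$

Define the martingale $L_k=Z_k+A_k-A_{k\wedge S}$. We compute the $p$th absolute moments of $L_{\eta_0}$, $M$ and $\Delta$ in turn.

**Step 1: the moment of $L_{\eta_0}$.** Given $\mathcal G_S$, the variable $L_{\eta_0}=Z_S+(V_{S+D}-V_S)$ is a sum of independent centred variables, with total variance
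$$u^2=\sum_{i\le S}\beta_i+(a^2+b^2)D.$$
By (W) and (R), $\mathbb Eu^2=v^2+O(1)$ and $\|u^2-v^2\|_r=O(v)$.

Off a negligible $\mathcal G_S$-event, $|u^2-v^2|\le v^2/2$ and the conditional $r_0$th absolute moments of the summands add up to $O(v^2)$. Taylor expansion of $(u^2)^{p/2}$ at $v^2$ gives $\mathbb Eu^p=v^p+O(v^{p-2})$. Applying Lemma 4 conditionally, we obtain

$$\mathbb E\rho(L_{\eta_0})=m_pv^p+o(v^{p-1}),\tag{4}$$

$$L_{\eta_0}/v\Rightarrow N,\qquad \mathbb E[\rho'(L_{\eta_0}/v)\mid\mathcal G_S]\to0\ \text{ in }L^2.\tag{5}$$

**Step 2: from $L_{\eta_0}$ to $M$.** Let $\nu=\tau\wedge\eta_0$ and $L=L_\nu$. Then $L_{\eta_0}=L+H_0$ and $M=L+H_1$, where

$$H_0=(Z_{\nu\vee S}-Z_\nu)+(V_{\eta_0}-V_{\nu\vee S}),\qquad H_1=(V_\tau-V_\nu)-(A_{\nu\vee S}-A_\nu).$$

The two terms of $H_0$ are conditionally orthogonal, and at most one term of $H_1$ is nonzero. By (W), $\mathbb E[H_i\mid\mathcal F_\nu]=0$ and $\mathbb E[H_i^2\mid\mathcal F_\nu]=\mathbb E[Q_i\mid\mathcal F_\nu]$, where

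$$Q_0=b^2\Delta_++a^2\min(\Delta_+,D),\qquad Q_1=(a^2+b^2)(-\Delta)_++a^2(\Delta-D)_+ .$$

In particular,

$$Q_1-Q_0=-(a^2+b^2)\Delta+2a^2(\Delta-D)_+ .\tag{6}$$

Also $\|H_i\|_r=O(\sqrt v)$ by (W). So (3) and (5) give $(L/v,\Delta/v)\Rightarrow(N,N)$, with all moments bounded.

Let $\mathcal B_i=\rho(L+H_i)-\rho(L)-\rho'(L)H_i\ge0$. Then
$$\mathbb E\rho(M)-\mathbb E\rho(L_{\eta_0})=\mathbb E[\mathcal B_1-\mathcal B_0].$$
To control the singularity of $\rho$ at zero, we claim that

$$\big\|\mathbb E[\mathcal B_i\mid\mathcal F_\nu]\big\|_2=O(v^{p-1}).\tag{7}$$

For $p\ge2$, this follows from $\mathcal B_i\le C(|L|+|H_i|)^{p-2}H_i^2$.

For $p<2$, we have $\mathcal B_i\le C\min(|L|^{p-2}H_i^2,|H_i|^p)$. Put $\mu=\mathbb E[|\Delta|\mid\mathcal F_\nu]$. Since $Q_i\le C|\Delta|$, equation (3) gives
$$\mu\le|L|+C\sqrt\mu+\mathbb E[R+R'\mid\mathcal F_\nu].$$
Thus $\mu\le2|L|+\Gamma$ for some $\Gamma\ge1$ that is bounded in every $L^r$. Separating the cases $|L|\ge\Gamma$ and $|L|<\Gamma$, we get
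$$\mathbb E[\mathcal B_i\mid\mathcal F_\nu]\le C\min(|L|^{p-2}\mu,\mu^{p/2})\le C'(|L|^{p-1}+\Gamma).$$
This proves (7).

Fix $\delta>0$. By (7) and Cauchy–Schwarz,
$$\limsup v^{1-p}\,\mathbb E[\mathcal B_i;|L|\le\delta v]\le C\sqrt\delta.$$
On $\{|L|>\delta v\}$, off the negligible event $\{|H_i|>\delta v/2\}$, Taylor's theorem gives
$$\mathcal B_i=\tfrac12\rho''(L)H_i^2+O(|L|^{p-3}|H_i|^3).$$
The remainder contributes $O_\delta(v^{p-3/2})$ to the expectation. Conditioning on $\mathcal F_\nu$ and using (6),

$$v^{1-p}\,\mathbb E[\mathcal B_1-\mathcal B_0;|L|>\delta v]\to\tfrac12\mathbb E\Big[\rho''(N)\big(-(a^2+b^2)N+2a^2(N-\theta_+)_+\big);|N|>\delta\Big].$$

The odd term vanishes. What remains is $pm_pa^2\,\mathbb E[(U-\theta_+)_+;|U|>\delta]$. Letting $\delta\downarrow0$,

$$\mathbb E\rho(M)-\mathbb E\rho(L_{\eta_0})=pm_pa^2I(\theta)v^{p-1}+o(v^{p-1}).\tag{8}$$

**Step 3: the overshoots.** We adapt the classical argument that overshoot and passage time are asymptotically independent. By (3),
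$$\rho(\Delta)-\rho(M)=v^{p-1}(R'-R)F,\qquad F=\int_0^1\rho'\Big(\frac{M+t(R'-R)}v\Big)dt .$$
By (C), $F-\rho'(L_{\eta_0}/v)\to0$ in $L^2$. Since $R'$ is $\mathcal G_S$-measurable, (5) gives $\mathbb E[R'F]\to0$.

Next let $k_0=\lfloor\ell-\ell^{2/3}\rfloor$. By (W), $\|L_{k_0}-L_{\eta_0}\|_r=O(\ell^{1/3})=o(v)$. Hence $F-\rho'(L_{k_0}/v)\to0$ in $L^2$ as well.

Let $\bar R(x)$ be the mean overshoot of $X$ at level $x$. Off the negligible event $\{\tau\le k_0\}$, we have $\mathbb E[R\mid\mathcal F_{k_0}]=\bar R(\ell-X_{k_0})$. Now $\ell-X_{k_0}\to\infty$ in probability, and in the arithmetic case $X_{k_0}$ is a multiple of the span. So (R) gives $\mathbb E[R\mid\mathcal F_{k_0}]-\bar R(\ell)\to0$ in $L^2$. Therefore
$$\mathbb E[RF]=\bar R(\ell)\,\mathbb E\rho'(L_{k_0}/v)+o(1)\to0.$$

Thus $\mathbb E\rho(\Delta)-\mathbb E\rho(M)=o(v^{p-1})$. Combining this with (4) and (8) proves the proposition. ∎

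## 5. The optimal risk

**Proposition 6.** Both $\inf_{\eta\in\mathcal T_d}\mathbb E\rho(\eta-\tau)$ and $\mathbb E\rho(\eta_1-\tau)$ equal
$$\mathbb E\rho(\eta_0-\tau)-\tfrac12pm_pa^2J(\theta)v^{p-1}+o(v^{p-1}).$$

*Proof.* Set

$$\lambda=v^{1/(100p)},\qquad K=\lceil v\lambda\rceil,\qquad w=\lfloor v^{3/5}\rfloor,\qquad \mathcal W=\{k\in\mathbb Z:|k-\ell|\le K/2\}.$$

All implied constants below are deterministic and independent of $k$, $j$ and the rule.

**Step 1: the weights.** Regard $\rho''$ as a measure, equal to $2\delta_0$ when $p=1$. Then $c_j=\int(1-|x-j|)_+\,\rho''(dx)$.

Let $f$ be continuous with polynomial growth. By scaling, $v^{1-p}\sum_jc_j(f\phi)(j/v)$ is the $\rho''$-integral of the piecewise linear interpolant of $f\phi$ on the grid $\mathbb Z/v$. By dominated convergence it tends to $\int f\phi\,d\rho''=pm_p\mathbb Ef(U)$. Consequently,

$$\Lambda:=\frac1v\sum_jc_j\phi(j/v)\sim pm_pv^{p-2},\qquad \sum_jq_jf(j/v)\to\mathbb Ef(U).\tag{9}$$

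We also have $\sum_{|j|\le K}c_j=O(K^{p-1})$ and $\sum_{|j|>K}|j|q_j=O(v^{-r})$ for every $r$.

**Step 2: a running cost.** Projection onto $\mathcal W$ preserves $\mathcal T_d$, and it does not increase $|\eta-\tau|$ when $\tau\in\mathcal W$. The event $\{\tau\notin\mathcal W\}$ is negligible. So projection increases the risk by at most $o(1)$, uniformly in $\eta$.

As is usual in quickest detection, we write the loss as a running cost. For $k\in\mathcal W$, put
$$g_k=\mathbb E[\rho(k+1-\tau)-\rho(k-\tau)\mid\mathcal G_{k-d}],\qquad \Psi(k)=\sum_{i\in\mathcal W,\ i<k}g_i .$$
Since $\{\eta>k\}\in\mathcal G_{k-d}$, telescoping shows that any $\mathcal W$-valued $\eta,\eta'\in\mathcal T_d$ satisfy

$$\mathbb E\rho(\eta-\tau)-\mathbb E\rho(\eta'-\tau)=\mathbb E[\Psi(\eta)-\Psi(\eta')].\tag{10}$$

The variable $\max_{\mathcal W}|\Psi|$ is tame.

For integers $|i|\le K$, another telescoping sum gives
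$$\rho(i+1)-\rho(i)=\sum_{|j|\le K}c_j\big(\mathbf 1\{j\le i\}-\tfrac12\big).$$
This applies to $i=k-\tau$ whenever $k,\tau\in\mathcal W$. The discrepancy on $\{\tau\notin\mathcal W\}$ is tame. By Markov's inequality and a union bound, off a negligible event and for all $k\in\mathcal W$,

$$g_k=\sum_{|j|\le K}c_j\Big(\mathbb P(\tau\le k-j\mid\mathcal G_{k-d})-\tfrac12\Big)+O(1/v).\tag{11}$$

**Step 3: the posterior law of $\tau$.** Put $y_{k,j}=k-\ell+A_{k-\max(j,d)}$. We claim that, off a negligible event, for all $k\in\mathcal W$ and $|j|\le K$,

$$\mathbb P(\tau\le k-j\mid\mathcal G_{k-d})=\Phi\Big(\frac{y_{k,j}-j}{v}\Big)+O(\lambda/v).\tag{12}$$

Let $\Omega_0$ be the event that

$$|\Sigma_i-\Sigma_{i'}|\le\sqrt{\lambda|i-i'|}\qquad(0\le i,i'\le2\ell)\tag{13}$$

holds for four walks $\Sigma$: the walks $A$ and $V$, and the centred partial sums of $\beta_i$ and of $\mathbb E[|\xi_i-\hat\xi_i|^3\mid\zeta_i]$. By (W) and a union bound, $\Omega_0^c$ is negligible. For $A$, inequality (13) extends to negative indices.

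Put $t=k-j$ and $i_0=(k-\max(j,d))_+$. Given $\mathcal G_{k-d}$, the variable $X_t$ is a sum of independent variables. Its mean is $t+A_{i_0}=\ell+y_{k,j}-j$, and its variance is
$$u^2=b^2t+a^2(t-i_0)+\sum_{i\le i_0}(\beta_i-b^2).$$
Here $t=\ell+O(K)$ and $t-i_0=\min(t,(d-j)_+)=D+O(K)$. On $\Omega_0$, therefore, $u^2=v^2+O(v\lambda)$, and the third absolute central moments add up to $O(v^2)$.

Apply the Berry–Esseen inequality and the bound $\sup_x|\Phi(x/u)-\Phi(x/v)|\le C|u/v-1|$. For $x\in\{0,\lambda\}$, we obtain
$$\mathbb P(X_t\ge\ell-x\mid\mathcal G_{k-d})=\Phi((y_{k,j}-j)/v)+O(\lambda/v).$$

On $\Omega_0$, for $0\le i\le t$, we have $X_t-X_i\ge(t-i)-\sqrt{\lambda(t-i)}\ge-\lambda$. Hence
$$\{X_t\ge\ell\}\subset\{\tau\le t\}\subset\{X_t\ge\ell-\lambda\}\cup\Omega_0^c .$$
Off a negligible event, $\mathbb P(\Omega_0^c\mid\mathcal G_{k-d})\le1/v$ for all $k\in\mathcal W$. This proves (12).

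Since $c_j=c_{-j}$, equations (9), (11) and (12) give

$$g_k=\sum_{|j|\le K}c_j\Big[\Phi\Big(\frac{y_{k,j}-j}v\Big)-\Phi\Big(\frac{-j}v\Big)\Big]+O(\Lambda\lambda^p).\tag{14}$$

**Step 4: pathwise minimisation.** Let $\Omega_1\subset\Omega_0$ be an event with negligible complement on which (14) holds for all $k\in\mathcal W$, $|\eta_0-\ell|\le K/4$, and $R'\le\lambda$. We work on $\Omega_1$, and will remove further negligible events from it below.

We have $A_{\eta_0-d_+}=A_S$; when $D<d_+$, both are zero. Thus $y_{\eta_0,0}=R'$. By (13), for $|j|\le K$ and $k\in\mathcal W$,

$$|y_{\eta_0,j}|\le3\lambda\sqrt v,\qquad y_{k,j}=k-\eta_0+y_{\eta_0,j}+O\big(\sqrt{\lambda|k-\eta_0|}\big).\tag{15}$$

Define
$$h=\sum_{|j|\le K}q_j\,y_{\eta_0,j},\qquad\text{so that}\qquad |h|\le3\lambda\sqrt v=o(w).$$

Suppose $|k-\eta_0|\le w$. Then $|y_{k,j}|\le2w$, and the bracket in (14) equals $\phi(j/v)y_{k,j}/v+O(w^2/v^2)$. These Taylor errors add up to $O(K^{p-1}w^2/v^2)=O(\Lambda\lambda^pv^{1/5})$. Using (15), we obtain

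$$g_k=\Lambda\big(k-\eta_0+h+O(v^{1/3})\big).$$

Summing gives, for $|k-\eta_0|\le w$,

$$\Psi(k)-\Psi(\eta_0)=\frac\Lambda2\big[(k-\eta_0+h)^2-h^2\big]+O(\Lambda v^{14/15}).\tag{16}$$

Suppose instead that $k\in\mathcal W$ and $k\ge\eta_0+w$. By (15), $y_{k,j}\ge w/2$ for all $|j|\le K$. The sum in (14) is nondecreasing in each $y_{k,j}$. Replacing each of them by $w/2$ and expanding as before gives $g_k\ge\Lambda(w/2-O(v^{1/3}))>0$. In the same way, $k\le\eta_0-w$ implies $y_{k,j}\le-w/2$ and $g_k<0$.

So $\Psi$ attains its minimum within distance $w$ of $\eta_0$, and (16) yields

$$\min_{\mathcal W}\Psi-\Psi(\eta_0)\ge-\tfrac12\Lambda h^2-O(\Lambda v^{14/15}).\tag{17}$$

**Step 5: the rule $\eta_1$ attains this bound.** By definition, $\eta_1$ is the first $k\ge0$ with $\bar y_k:=\sum_{j\in\mathbb Z}q_jy_{k,j}\ge0$. By (W) and (9),
$$\|\bar y_k-(k-\ell)\|_r\le C_r\sqrt{k+v}.$$
Hence $\mathbb P(\eta_1>k)\le C_rk^{-r/2}$ for $k\ge2\ell$, so $\eta_1$ is finite and tame. A union bound shows that $\{\eta_1<\min\mathcal W\}$ is negligible. By the tail bound in Step 1, the event that $\sum_{|j|>K}q_j|y_{k,j}|>1$ for some $k\in\mathcal W$ is also negligible. Remove both events from $\Omega_1$.

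By (15), $\bar y_k<0$ for $k\in\mathcal W$ with $k\le\eta_0-w$. For $|k-\eta_0|\le w$, it gives $\bar y_k=k-\eta_0+h+O(v^{1/3})$. Therefore $\eta_1=\eta_0-h+O(v^{1/3})$, and (16) gives

$$\Psi(\eta_1)-\Psi(\eta_0)=-\tfrac12\Lambda h^2+O(\Lambda v^{14/15}).\tag{18}$$

The rules $\eta_0$ and $\eta_1$ are tame and agree with their projections onto $\mathcal W$ off a negligible event. By (10), (17) and (18), both quantities in the proposition equal
$$\mathbb E\rho(\eta_0-\tau)-\tfrac12\Lambda\,\mathbb E[h^2;\Omega_1]+o(v^{p-1}).$$
In view of (9), it remains to prove

$$v^{-1}\mathbb E[h^2;\Omega_1]\to a^2J(\theta).\tag{19}$$

**Step 6: proof of (19).** By passing to subsequences, we may treat $d\ge K$ and $d<K$ separately. If $d\ge K$, then $y_{\eta_0,j}=R'$ for all $|j|\le K$, so $|h|\le\lambda$. In this case $\theta=\infty$, and (19) holds.

Now let $d<K$, so that $D=d_+$. Put $x_j=\max(j,d)-d_+$. Then $|x_j|\le|j|$ and
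$$y_{\eta_0,j}=R'+A_{S-x_j}-A_S.$$
The increments just before $S$ need not be i.i.d., so we restart the walk earlier. Let $S'=T(\ell-D-K)$ and $\tilde S=S'+K$. Remove from $\Omega_1$ the negligible event that the overshoot at $S'$ exceeds $\lambda$.

Comparing $\hat X_S$ with $\hat X_{S'}$ and using (13) gives
$$|S-S'-K|\le\lambda+\sqrt{\lambda(S-S')}.$$
Hence $|S-\tilde S|=O(\lambda\sqrt v)$. Another application of (13) gives, on $\Omega_1$,
$$h=\tilde h+O(\lambda v^{1/4}),\qquad \tilde h=\sum_{|j|\le K}q_j(A_{\tilde S-x_j}-A_{\tilde S}).$$
Since $\tilde h$ is tame, $\mathbb E[h^2;\Omega_1]=\mathbb E\tilde h^2+o(v)$.

The variable $\tilde h$ is a fixed linear combination of the increments after the stopping time $S'$, and these are i.i.d. Thus
$$\mathbb E\tilde h^2=\frac{a^2}2\sum_{|j|,|j'|\le K}q_jq_{j'}\big(|x_j|+|x_{j'}|-|x_j-x_{j'}|\big).$$
Let $U_\theta=\max(U,\theta)-\theta_+$, read as $0$ when $\theta=\infty$, and let $U'_\theta$ be an independent copy. By (9),

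$$\frac{\mathbb E\tilde h^2}{v}\to\frac{a^2}2\,\mathbb E\big(|U_\theta|+|U'_\theta|-|U_\theta-U'_\theta|\big)=a^2\int_0^\infty\big[\mathbb P(U_\theta>x)^2+\mathbb P(U_\theta<-x)^2\big]dx .$$

The integral equals $\int_\theta^\infty G^2$ if $\theta\ge0$, and $\int_0^\infty G^2+\int_0^{|\theta|}G^2$ if $\theta<0$. In both cases it is $J(\theta)$. ∎

## 6. Completion of the proofs

**Proof of Theorem 1.** Taking $p$th roots in Propositions 5 and 6 proves the theorem when $\ell\asymp v^2$. This covers $b>0$. It also covers $b=0$ with $\ell\le3D$. When $b=0$ we have $d/v\to\infty$, so (1) and (2) coincide.

It remains to treat $b=0$ and $\ell>3D$. Here $X=\hat X$, $D=d$ and $v=a\sqrt d$. Let $\sigma=T(\ell-2d)$, with overshoot $R''$. By (R) and the strong Markov property, the events $\{R''>d/2\}$ and $\{\tau<\sigma+d\}$ are negligible.

For $\eta\in\mathcal T_d$, put $\eta'=\max(\eta,\sigma+d)\in\mathcal T_d$. Since $\tau\ge\sigma$,
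$$|\eta'-\tau|\le|\eta-\tau|+d\,\mathbf 1\{\tau<\sigma+d\}.$$
So replacing $\eta$ by $\eta'$ costs $o(1)$ in $L^p$.

Condition on $\mathcal G_\sigma$, on the event $\{R''\le d/2\}$. Then $\eta'-\sigma$ is a rule with delay $d$ for the restarted walk and the level $2d-R''\in[3d/2,2d]$. This problem has the same $D$ and $v$, and its threshold rule is $\eta_0-\sigma$. The case already proved applies uniformly over these levels. It gives the lower bound in (2). It also gives (1), because $|\eta_0-\tau|\le d+\tau-\sigma$ is tame. ∎

**Proof of Corollary 2.** Part 1 follows from Theorem 1, since $I(-\infty)=I(0)$ and $J(-\infty)=2J(0)$.

For part 2, the observations after time $k$ are independent of $\mathcal F_k$. Hence $\mathbb P(\tau\le k\mid\mathcal G_\infty)=\mathbb P(\tau\le k\mid\mathcal G_k)$. The first $k$ at which this reaches $1/2$ is therefore both a stopping time and a median of $\tau$ given $\mathcal G_\infty$. It minimises the $L^1$ error among all estimators. The expansion is (2) with $G=0$.

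For part 3, let $d=\lfloor n^\gamma/2\rfloor$. The rule $\max(\eta^\star,t^\star+d)$ belongs to $\mathcal T_d$. It differs from $\eta^\star$ by at most $d$, and only on a negligible event. Thus $\|\eta^\star-\tau\|_p\ge\mathcal E_p(\ell,d)-o(1)$. By (2),
$$\mathcal E_p(\ell,d)-\mathcal E_p(\ell,0)=\frac{\|N\|_p}{s}\Big(\sqrt{b^2n+a^2d}-b\sqrt n\Big)+O(1)\asymp n^{\gamma-1/2}.\qquad∎$$

**Proof of Corollary 3.** Let $\tilde\rho$ interpolate $\rho$ linearly between the integers. The function $x\mapsto\mathbb E[\tilde\rho(x-\tau)\mid\mathcal G_\infty]$ is linear between integers. So any real estimator $\eta\ge0$ can be rounded to an integer estimator whose risk is at most $\mathbb E\tilde\rho(\eta-\tau)$.

For $p=1$, $\tilde\rho=\rho$. For $p>1$, we have $0\le\tilde\rho(x)-\rho(x)\le C(1+|x|)^{(p-2)_+}$. Thus rounding adds $o(v^{p-1})$ to the risk whenever $\|\eta-\tau\|_p=O(v)$. This proves the first assertion.

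In continuous time, fix a mesh $\delta\in(0,1]$. Let $\xi_i$ be the increment of $X$ over the $i$th mesh interval, and let $\zeta_i$ be the whole increment path of $Y$ there. This discrete model has parameters $s\delta$, $a^2\delta$ and $b^2\delta$. With delay $\lfloor d/\delta\rfloor$ or $\lceil d/\delta\rceil$, the right side of (2) for this model, multiplied by $\delta$, equals the claimed continuous-time expression up to $o(1)$.

Rounding a continuous-time rule up to the grid moves it by at most $\delta$ and gives a discrete rule with delay $\lfloor d/\delta\rfloor$. Conversely, a discrete rule with delay $\lceil d/\delta\rceil$, multiplied by $\delta$, is admissible in continuous time.

Let $\chi_\delta$ be the time after $\tau$ until $X$ has stayed at or above $\ell$ for a whole interval of length $\delta$. The first grid time at which $X\ge\ell$ lies in $[\tau,\tau+\chi_\delta]$. The law of $\chi_\delta$ does not depend on $\ell$, and $\chi_\delta\to0$ almost surely as $\delta\downarrow0$. It is at most one plus the last zero of a Brownian motion with drift $s$, which has all moments. So $\|\chi_\delta\|_p\to0$.

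The limiting error in (2) is therefore at most $\delta+\|\chi_\delta\|_p$. Letting $\delta\downarrow0$ completes the proof. ∎
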